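# A greedy proof of the ln 2D + 1 bound for multiple-choice vector bin packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patt-Shamir and Rawitz showed that, in fixed dimension $D$, a multiple-choice vector bin packing of cost at most $(\ln 2D+1)\,\mathrm{OPT}^*+\sum_t w_t+w_{\max}$ can be found in polynomial time. Their proof approximately solves an exponential-size linear program, partly rounds the solution, and finishes with a "dual oblivious" algorithm. We give a short, self-contained proof with one greedy loop: give every item a fixed price, and repeatedly fill the bin with nearly the best ratio of price to cost. No linear program is solved, and no theorem about linear programming is used. The resulting bound is slightly stronger.

## 1. Introduction

### The problem

We are given a set $I$ of $n$ items and $T$ bin types. Item $i$ has at most $m$ *incarnations* $a_{ij}\in\mathbb Q_{\ge0}^D$. Type $t$ has a capacity $b_t\in\mathbb Q_{\ge0}^D$ and a rational cost $w_t\ge0$. Vectors are compared coordinatewise.

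A *selection* $C$ is a set of items with one incarnation chosen for each. Its size $a(C)$ is the sum of the chosen incarnations, and it *fits* in a vector $r$ if $a(C)\le r$. A *bin* is a type $t$ together with a selection $C$ that fits in $b_t$. Its cost is $w(C)=w_t$. A *packing* is a family of bins containing every item exactly once. We assume that a packing exists.

Let $\mathrm{OPT}$ be the minimum cost of a packing. The fractional optimum, or value of the configuration LP, is

$$
\mathrm{OPT}^*=\min\Big\{\sum_{C}w(C)\,x_C\;:\;x\ge0,\ \ \sum_{C\ni i}x_C\ge1\ \text{ for all } i\in I\Big\}\le \mathrm{OPT},
$$

where $C$ ranges over all bins.

### Previous results

The main theorem of Patt-Shamir and Rawitz [14, Theorem 3] states that, for fixed $D$ and arbitrary $T$, one can find in polynomial time a packing of cost at most

$$
(\ln 2D+1)\,\mathrm{OPT}^*+\sum_t w_t+w_{\max},\qquad w_{\max}=\max_t w_t. \tag{1}
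$$

They deduce the approximation ratio $\ln 2D+3$ for $T=O(\log n)$, and $\ln 2D+1+\varepsilon$ for unit costs and $T=O(1)$. Their proof adapts the Round-and-Approx method of Bansal, Caprara and Sviridenko [1]. I know of no other proof of (1), and of no better bound for this problem.

More is known for one incarnation per item and one bin type. Chekuri and Khanna [5] obtained ratio $O(\log D)$ by an LP step followed by greedy set cover. The asymptotic ratio $\ln D+1+\varepsilon$ of [1] was improved by Kulik, Mnich and Shachnai [11]. Both of these algorithms solve configuration LPs. Sandeep [16] proved an $\Omega(\log D)$ hardness bound. The algorithmic results for this special case do not imply (1), and we do not improve them.

### What is new

**Theorem.** *Fix $D\ge1$ and $0<\varepsilon<1$. A deterministic polynomial-time greedy algorithm finds a packing of cost at most*

$$
\frac{1+\ln(7D/4)}{1-\varepsilon}\,\mathrm{OPT}^*+\sum_t w_t .
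$$

*For $\varepsilon=1/(16D)$, the coefficient of $\mathrm{OPT}^*$ is less than $\ln 2D+1$. In particular, (1) holds, even without the term $w_{\max}$.*

The main contribution is the proof in Section 2, which uses no outside result. Section 3 derives the approximation ratios. Section 4 compares the proof with that of [14] and credits the ideas it uses.

## 2. Proof of the theorem

We may assume that all $w_t>0$. Indeed, put each item that fits in a type of cost zero into its own such bin, and then delete these items and types. This does not increase $\mathrm{OPT}^*$. We also assume that some item remains, so $\mathrm{OPT}^*>0$. Put $\rho=7D/4$.

### Prices

The *load* of an incarnation $a\le b_t$ in type $t$ is $\ell_t(a)=\max_d a_d/b_{td}\in[0,1]$, where $0/0=0$. Incarnations whose loads sum to at most $1$ fit together in $b_t$. Define the *price* of item $i$ by

$$
p_i=\min_{j,t\,:\;a_{ij}\le b_t} w_t\,f\big(\ell_t(a_{ij})\big),
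\qquad
f(x)=\begin{cases}3x/2, & x\le 1/2,\\ 1, & x>1/2.\end{cases}
$$

Fix a minimizing pair $(j,t)$ for each item. It determines the item's *home incarnation*, *home type* and *home load*. Write $p(S)=\sum_{i\in S}p_i$.

Call $S\subseteq I$ *crowded* if, for some $t$, the items of $S$ with home type $t$ have total home load greater than $1$. A set that is not crowded can be packed into at most one bin of each type, using the home incarnations.

**Lemma 1.**

(a) *Every bin $C$ satisfies $p(C)\le\rho\,w(C)$.*

(b) *If $S$ is crowded, some bin $C$ of items from $S$ satisfies $p(C)\ge w(C)$.*

*Proof.* (a) Let $C$ have type $t$. Split its incarnations into $D$ groups, according to a coordinate in which the load is attained. The loads in a group sum to at most $1$. At most one of them exceeds $1/2$, and for that one $f(x)\le 3x/2+1/4$. So each group has price at most $(3/2+1/4)\,w_t$.

(b) Let $x_1\ge x_2\ge\cdots$ be the home loads of the items of $S$ with home type $t$, where $t$ is chosen so that their sum exceeds $1$. Take the largest $k$ with $\sigma=x_1+\dots+x_k\le1$. The first $k$ items form a bin of type $t$ and price $w_t\sum_{h\le k}f(x_h)$. If $x_1>1/2$, then $f(x_1)=1$ and we are done. Otherwise $k\ge2$, so $x_{k+1}\le\sigma/2$ and

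$$
\sum_{h\le k}f(x_h)=\tfrac32\sigma\ge\sigma+x_{k+1}>1. \qquad\square
$$

### Filling one bin

**Lemma 2.** *Fix $D$ and $\varepsilon$. Given at most $n$ items with nonnegative prices and a capacity $r\in\mathbb Q^D_{\ge0}$, each of the following can be found in polynomial time:*

(a) *a selection $H$ that fits in $r$ and satisfies $p(H)\ge p(R)-D\max_{i\in R}p_i$ for every nonempty selection $R$ that fits in $r$;*

(b) *a selection that fits in $r$ and has at least $1-\varepsilon$ times the largest possible price.*

*Proof.* (a) Discard the incarnations that do not fit in $r$, and ignore the coordinates with $r_d=0$. Scale each other coordinate so that $r_d=n^2$, and round all incarnations up to integer vectors. Let $H$ be a selection of largest price whose rounded size is at most $r$. Clearly $H$ fits in $r$.

We find $H$ by the usual knapsack table, which has at most $(n+1)(n^2+1)^D$ entries. For an integer vector $0\le z\le r$, let $F_k(z)$ be the best price obtainable from the first $k$ items with rounded size at most $z$. Then $F_0=0$, and $F_k(z)$ is the largest of $F_{k-1}(z)$ and the numbers $p_k+F_{k-1}(z-\lceil a_{kj}\rceil)$ with $\lceil a_{kj}\rceil\le z$.

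Now let $R$ fit in $r$. For each coordinate, mark a member of $R$ that is largest in that coordinate. It carries at least a $1/n$ fraction of the total of $R$ there. So after we delete the at most $D$ marked members, the rest of $R$ has size at most $n^2-n$ in every coordinate. Rounding adds at most $n$. Hence the rest of $R$ is a candidate for $H$, which proves (a).

(b) Let $q=\lceil D/\varepsilon\rceil$. For each selection $G$ of at most $q$ items that fits in $r$, apply (a) to the other items with capacity $r-a(G)$. Return the best union $G\cup H$. There are at most $(nm+1)^q$ choices of $G$.

Let $C$ be an optimal selection. If $|C|\le q$, then $G=C$ is tried. Otherwise let $G$ consist of the $q$ highest-priced members of $C$. Every member of $R=C\setminus G$ has price at most $p(C)/q$, so (a) gives

$$
p(G\cup H)\ge p(C)-D\,p(C)/q\ge(1-\varepsilon)\,p(C). \qquad\square
$$

### The algorithm

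The *density* of a bin $C$ is $p(C)/w(C)$. Let $\delta(S)$ be the largest density of a bin of items from $S$.

> 1. Set $S=I$.
> 2. While $S$ is crowded, output a bin of items from $S$ with density at least $(1-\varepsilon)\,\delta(S)$, and remove its items from $S$.
> 3. Pack the remaining items into at most one bin of each type.

To find the bin in step 2, apply Lemma 2(b) to each capacity $b_t$ and take the densest result. By Lemma 1(b), this bin has positive price and so is nonempty. There are therefore at most $n$ rounds, and the running time is polynomial.

### The cost

Step 3 costs at most $\sum_t w_t$. To bound step 2, let $x$ attain $\mathrm{OPT}^*$. Deleting items from a bin leaves a bin of the same cost, so for every $S\subseteq I$,

$$
p(S)\le\sum_C x_C\,p(C\cap S)\le\sum_C x_C\,\delta(S)\,w(C)=\delta(S)\,\mathrm{OPT}^*. \tag{2}
$$

In particular, $p(I)\le\rho\,\mathrm{OPT}^*$ by Lemma 1(a).

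Consider a round that starts with $S$ and outputs $C$. Lemma 1(b) and (2) give $\delta(S)\ge\max\{1,\;p(S)/\mathrm{OPT}^*\}$. Hence

$$
(1-\varepsilon)\,w(C)\;\le\;p(C)\min\Big\{1,\frac{\mathrm{OPT}^*}{p(S)}\Big\}\;\le\;\int_{p(S)-p(C)}^{p(S)}\min\Big\{1,\frac{\mathrm{OPT}^*}{s}\Big\}\,ds .
$$

The intervals of different rounds do not overlap, and all lie in $[0,\rho\,\mathrm{OPT}^*]$. So step 2 costs at most

$$
\frac1{1-\varepsilon}\int_0^{\rho\,\mathrm{OPT}^*}\min\Big\{1,\frac{\mathrm{OPT}^*}{s}\Big\}\,ds=\frac{1+\ln\rho}{1-\varepsilon}\,\mathrm{OPT}^* .
$$

Finally, let $\varepsilon=1/(16D)$. Since $1+\ln 2D\le2D$, we have $\varepsilon(1+\ln 2D)\le1/8<\ln(8/7)$. This rearranges to $1+\ln\rho<(1-\varepsilon)(1+\ln 2D)$, and the theorem is proved. $\blacksquare$

## 3. The approximation ratios

For unit costs, the theorem gives at most $(\ln 2D+1)\,\mathrm{OPT}^*+T$ bins. The two ratios stated in [14] also follow, in slightly improved form.

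**Corollary.** *For fixed $D$, there are polynomial-time algorithms with approximation ratio*

(a) *$\ln 2D+2$, if $T=O(\log n)$;*

(b) *$\ln 2D+1$, if $T=O(1)$ and all costs are $1$.*

*Proof.* (a) As in [14], run the algorithm on every subset of the types that admits a packing, and keep the cheapest result. There are at most $2^T=n^{O(1)}$ subsets. For the set of types used by an optimal packing, both the fractional optimum and the sum of the type costs are at most $\mathrm{OPT}$.

(b) If $D=1$, keep only the largest type and the smallest incarnation of each item. This is classical bin packing, where First-Fit Decreasing uses at most $\frac32\mathrm{OPT}$ bins [17], and $\frac32<\ln2+1$.

Let $D\ge2$. The coefficient in the theorem is strictly less than $\ln 2D+1$. So there is a constant $K=K(D,T)$ such that the greedy packing suffices whenever $\mathrm{OPT}>K$.

In addition, try every list of $k\le K$ types, with repetitions allowed. Regard these $k$ bins as one bin of dimension $kD$, in which each incarnation may be placed in any of the $k$ blocks of coordinates. Apply Lemma 2(a) with unit prices. If at most $kD$ items are left over, pack them optimally by exhaustive search, which takes at most $\mathrm{OPT}$ further bins.

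If $\mathrm{OPT}\le K$, the list of types of an optimal packing does leave at most $kD$ items, by Lemma 2(a). It therefore yields at most $2\,\mathrm{OPT}\le(\ln 2D+1)\,\mathrm{OPT}$ bins. Return the best packing found. $\square$

## 4. Comparison and credit

The proof in [14] makes its greedy choices from the support of a computed LP solution, and uses the LP value to decide when to switch to First-Fit. Neither use of the LP is needed. The knapsack routine can make the greedy choice directly, and the bound $\delta(S)\ge1$ lets the same loop continue until one bin per type suffices.

| Step | Proof in [14] | This proof |
|---|---|---|
| Configuration LP | Solved approximately, through approximate separation for the dual and the machinery of [8, 15] | Never solved; used only in the averaging step (2) |
| Filling one bin | Enumeration, a second LP, and a count of the fractional entries of a basic solution | Enumeration and a knapsack table |
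| Main loop | Greedy up to an LP-dependent budget, analysed by induction | Greedy while crowded, analysed by one integral |
| Remaining items | A second algorithm, shown to be dual oblivious | One bin per type |

The two-piece function $f$ serves only to absorb $\varepsilon$. With $f(x)=2x$, Lemma 1 holds with $\rho=2D$, and the coefficient becomes $(\ln 2D+1)/(1-\varepsilon)$. The argument in [14] incurs a similar loss, not displayed in (1), because its LP solution is only $(1+\varepsilon)$-approximate. Our choice of $f$ gives (1) exactly as stated.

Several ingredients come from earlier work.

- The prices modify the "effective loads" of [14], and the grouping in Lemma 1(a) is taken from there. Lemma 1(b) plays the role of their First-Fit bound. The function $f$ is a coarse version of the harmonic weights of Lee and Lee [12].
- The greedy rule and inequality (2) come from greedy set cover [6, 9, 13]. The integral that gives $1+\ln\rho$ is familiar from Zelikovsky's relative greedy method [18]. Filling one bin at a time by solving a knapsack problem is a classical heuristic in one dimension; see [3].
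- Lemma 2(b) reproves the knapsack approximation scheme of [14] in the form needed here. Enumerating the most valuable items is standard [4, 7]. Dynamic programming on rounded sizes is used for vector knapsack problems in [10], where room for the rounding comes from a structural decomposition and trimming, and in [2], where it comes from an LP argument. Here it is enough to delete one largest item per coordinate.
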